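\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,url}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{}[theorem]

\newcommand{\msol}{\ensuremath{\mathrm{MSOL}}}
\newcommand{\msolp}{\ensuremath{\mathrm{MSOL}^{+}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title[Arithmetic and the missing axiom]
{Arithmetic does not recover the missing axiom of matroid theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Every monadic second-order sentence that holds for all gammoids also holds for
a matroid that is neither representable nor algebraic, even if the sentence
imposes arbitrary numerical conditions on ranks and cardinalities.
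This proves a conjecture of Mayhew, Newman, and Whittle.
\end{abstract}

\maketitle

\addtocounter{section}{1}

Whitney \cite{Whi35} raised the problem of characterising the representable
matroids.
Mayhew, Newman, and Whittle conjectured that this cannot be done by adding
finitely many sentences to the rank axioms, if the new sentences are written in
the same language as those axioms \cite[Conjecture~1.2]{MNW14}.
Their language, \msol, quantifies over elements and subsets of the ground set,
and can add and compare ranks and cardinalities.
(The earlier theorem of V\'{a}mos \cite{Vam78} on the `missing axiom' concerns
infinite structures and a first-order language.)
They proved the conjecture for sentences that consist of a block of set
quantifiers of one type, then a block of element quantifiers of one type, and
then a quantifier-free formula.

In \cite{MNW18} the same authors allowed arbitrary quantifiers, but moved to the
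language $MS_{0}$, which has no rank function and no arithmetic.
As they point out, neither of their results implies the other.
To our knowledge the conjecture itself, which allows both arithmetic and
alternating quantifiers, has remained open.
We prove it in a stronger form.
Let \msolp\ be the extension of \msol\ in which every relation on the
non-negative integers, computable or not, may be applied to ranks and
cardinalities.

\begin{theorem}
\label{main}
Let $\psi$ be a sentence of \msolp\ that is satisfied by every gammoid.
Then $\psi$ is satisfied by infinitely many matroids that are neither almost
entropic nor representable over any division ring.
\end{theorem}

The construction grows out of Mayhew's proof that each gammoid lies inside an
excluded minor for gammoids \cite{May16}, which in turn draws on \cite{MNW09}.
In that proof four sets, $A$, $B$, $C$, and $D$, are arranged around a hidden
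flat, spanned by vertices of a directed graph that lie outside the ground set.
Raising the rank of $C\cup D$ by one violates Ingleton's inequality
\cite{Ing71}, and yet each proper minor is still explained by one of several
rival directed graphs.
We keep the four sets, the hidden flat, and the rival graphs, but we pass the
hidden flat from $C$ to $D$ along a chain of $n$ steps.
Chains of this kind occur in Kinser's inequalities \cite{Kin11}, which were
already used in \cite{MNW14}.

There are two new ingredients.
Each step of our chain is a switch between two tracks, so that a contradiction
arises exactly when an odd number of switches are set.
Moreover, the whole chain is carried by only $O(\log n)$ classes of clones.
Up to symmetry a quantifier then has few choices, so the method of Furst, Saxe,
and Sipser \cite{FSS84} turns a sentence into a small circuit of bounded depth.
Such a circuit cannot compute parity.

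Gammoids are representable over all sufficiently large fields
(see \cite{PW70,Oxl11}), and hence are algebraic over every field.
Algebraic matroids are almost entropic, by a theorem of Mat\'{u}\v{s}
\cite{Mat24}.
Thus Theorem~\ref{main} shows that no finite set of sentences in \msolp\
characterises the matroids that are representable over some field.
For \msol\ this is the conjecture.
The same conclusion holds for representability over any given infinite field,
for representability over some division ring, for algebraic matroids (over some
field, or over a given field), for almost entropic matroids, and for the gammoids
themselves.
In contrast, representability over a given finite field can be characterised
in \msol\ \cite[Lemma~3.1]{MNW14}, granted Rota's conjecture, whose proof was
announced in \cite{GGW14}.
A different obstruction to finite descriptions of representability, the failure
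of linear rank cones to be polyhedral, is the subject of the recent preprint
\cite{LRC26}.
It concerns linear conditions, and we do not use it.

We now describe the languages precisely, following \cite[Section~2]{MNW14}.
All matroids are finite.
There are variables for elements and for subsets of the ground set.
A \emph{set term} is built from set variables, singletons $\{x\}$, and the
constants $\emptyset$ and $E$, using union, intersection, and complement.
A \emph{numerical term} is a sum of non-negative integer constants and
expressions $|X|$ and $r(X)$, where $X$ is a set term.
The atomic formulas of \msol\ are $x=y$, $x\in X$, $X=Y$, $X\subseteq Y$, $p=q$,
and $p\leq q$, where $x$ and $y$ are element variables, $X$ and $Y$ are set
terms, and $p$ and $q$ are numerical terms.
In \msolp\ there is also an atomic formula $R(p_{1},\ldots,p_{k})$ for every
$k$, every relation $R\subseteq\mathbb{Z}_{\geq 0}^{k}$, and all numerical terms
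$p_{1},\ldots,p_{k}$.
In both languages, formulas are built from atomic formulas using Boolean
connectives and quantifiers over both kinds of variable.

Before turning to the proof, we record what Theorem~\ref{main} says about
excluded minors.

\begin{corollary}
\label{excluded}
Let $\cM$ be a minor-closed class that contains all gammoids.
Assume that each member of $\cM$ is almost entropic or is representable over a
division ring.
Any sentence of \msolp\ that is satisfied by every member of $\cM$ is satisfied
by infinitely many excluded minors for $\cM$.
\end{corollary}

\begin{proof}
Let $\psi$ be such a sentence.
Introduce new set variables $U$ and $W$.
In $\psi$, restrict all quantifiers and complements to $U$, replace $E$ with $U$,
and replace each $r(X)$ with $r(X\cup W)-r(W)$.
Each numerical atomic formula remains a relation between ranks and cardinalities.
By quantifying over all disjoint $U$ and $W$, we obtain a sentence of \msolp\
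stating that every minor satisfies $\psi$.
Suppose that only finitely many excluded minors satisfy $\psi$.
Some sentence states that none of them occurs as a minor
\cite[Proposition~3.2]{MNW14}.
The conjunction of these two sentences characterises $\cM$, contradicting
Theorem~\ref{main}.
\end{proof}

Let $G$ be a directed graph with vertex set $V$, and let $E$ and $T$ be subsets
of $V$.
The \emph{gammoid} $L(G,E,T)$ is the matroid on $E$ in which the rank of $X$ is
the largest number of vertex-disjoint directed paths from $X$ to $T$
(see \cite[Section~2.4]{Oxl11}).
For $Y\subseteq V$, we say that a vertex is \emph{interior} to $Y$ if it lies in
$Y-T$ and all its out-neighbours lie in $Y$.
Let $\delta(Y)$ be the number of vertices of $Y$ that are not interior to $Y$.
We use the following standard form of Menger's theorem.

\begin{lemma}
\label{menger}
The rank of $X$ in $L(G,E,T)$ is
$\min\{\delta(Y)\colon X\subseteq Y\subseteq V\}$.
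\end{lemma}

\begin{proof}
If $X\subseteq Y$, then every path from $X$ to $T$ contains a vertex of $Y$ that
is not interior, so the rank is at most $\delta(Y)$.
By Menger's theorem, some set $W$, with $|W|$ equal to the rank of $X$, meets
every path from $X$ to $T$.
Let $Y$ consist of $W$ and all vertices that can be reached from $X-W$ in $G-W$.
Every vertex in $Y-W$ is interior to $Y$, so $\delta(Y)\leq |W|$.
\end{proof}

Let $(\xi_{e})_{e\in E}$ be jointly distributed random variables, each taking
finitely many values.
Their \emph{entropy function} takes $X\subseteq E$ to the Shannon entropy of
$(\xi_{e})_{e\in X}$.
A matroid is \emph{almost entropic} if its rank function is a pointwise limit of
positive multiples of entropy functions.
When $r$ is a rank function or an entropy function, we write
\[
I(X;Y\mid Z)=r(X\cup Z)+r(Y\cup Z)-r(X\cup Y\cup Z)-r(Z),
\]
and we omit $Z$ when it is empty.
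The linear half of the next lemma is the argument behind Kinser's inequalities.
The entropic half uses the copying device of Zhang and Yeung \cite{ZY98}.

\begin{lemma}
\label{chain}
Let $M$ be a matroid on $E$, and let $A$, $B$, and $X_{0},\ldots,X_{n}$ be
subsets of $E$.
Put $C=X_{0}$ and $D=X_{n}$.
Assume that $I(A;C)>0$, that
\[
I(A;B\mid C)=I(A;C\mid B)=I(C;D)=0,
\]
and that $I(X_{i-1};B\mid X_{i})=0$ for $i=1,\ldots,n$.
Then $M$ is neither almost entropic nor representable over a division ring.
\end{lemma}

\begin{proof}
Suppose that $M$ is represented over a division ring, and let $\spn{X}$ be the
subspace spanned by $X$.
If $I(X;Y\mid Z)=0$, then $\spn{X\cup Z}\cap\spn{Y\cup Z}=\spn{Z}$, and so
$\spn{X}\cap\spn{Y}\subseteq\spn{Z}$.
Since $I(A;C)>0$, there is a non-zero vector $v$ in $\spn{A}\cap\spn{C}$.
It lies in $\spn{B}$, because $I(A;C\mid B)=0$.
By induction it lies in every $\spn{X_{i}}$.
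Hence $v\in\spn{C}\cap\spn{D}$, which contradicts $I(C;D)=0$.

Next we show that every entropy function on $E$ satisfies
\begin{multline}
\label{inequality}
I(A;C)\leq I(C;D)+I(A;B\mid C)+nI(A;C\mid B)\\
+\sum_{i=1}^{n}I(X_{i-1};B\mid X_{i}).
\end{multline}
This will suffice, as \eqref{inequality} is preserved by scaling and by limits,
and fails in $M$.
Identify each subset of $E$ with the corresponding tuple of random variables.
Adjoin a random variable $A'$ by sampling afresh from the conditional
distribution of $A$ given $(B,C)$.
Thus $(A',B,C)$ has the same distribution as $(A,B,C)$, and
$I(A';E\mid B,C)=0$.
The chain rule gives
\[
I(A';E\mid B)=I(A;C\mid B)\quad\text{and}\quad
I(A';E\mid C)=I(A;B\mid C).
\]
For each $i$ we have
\begin{align*}
I(A';X_{i-1})-I(A';X_{i})
&\leq I(A';X_{i-1}\mid X_{i})\\
&\leq I(X_{i-1};B\mid X_{i})+I(A';X_{i-1}\mid B,X_{i})\\
&\leq I(X_{i-1};B\mid X_{i})+I(A;C\mid B).
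\end{align*}
Also,
\[
I(A';D)\leq I(C;D)+I(A';D\mid C)\leq I(C;D)+I(A;B\mid C).
\]
As $I(A';X_{0})=I(A;C)$, the sum of these $n+1$ inequalities is
\eqref{inequality}.
\end{proof}

A word $w\in\{0,1\}^{n}$ is \emph{even} or \emph{odd} according to the parity of
$w_{1}+\cdots+w_{n}$.
A \emph{Boolean circuit} is built from AND and OR gates of unbounded fan-in, and
its inputs are constants, the coordinates $w_{i}$, and their negations.
Its \emph{size} is the number of gates, and its \emph{depth} is the largest number
of gates on a directed path.
The next result is due to Yao \cite{Yao85} and H\aa stad \cite{Has86}.

\begin{proposition}
\label{parity}
For every positive integer $K$ there is a real number $\varepsilon>0$ such that,
for all sufficiently large $n$, any Boolean circuit of depth at most $K$ that
accepts exactly the even words in $\{0,1\}^{n}$ has size at least
$2^{n^{\varepsilon}}$.
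\end{proposition}

We say that a function on $\{0,1\}^{n}$ is \emph{local} if there is a set of at
most two coordinates that determines its value.

\begin{lemma}
\label{circuit}
For every sentence $\psi$ of \msolp\ there is an integer $K$ with the following
property.
Let $E$ be a non-empty set that is partitioned into $k$ parts, and for each
$w\in\{0,1\}^{n}$ let $M_{w}$ be a matroid on $E$ with rank function $r_{w}$.
Assume that every permutation of $E$ that preserves each part is an automorphism
of every $M_{w}$, and that $w\mapsto r_{w}(X)$ is local for each $X\subseteq E$.
Then a Boolean circuit of depth at most $K$ and size at most $(|E|+1)^{Kk}$
accepts exactly those words $w$ for which $M_{w}$ satisfies $\psi$.
\end{lemma}

\begin{proof}
We can assume that $\psi$ consists of $q$ quantifiers followed by a
quantifier-free formula, in which the symbol $r$ occurs $\ell$ times.
We regard element variables as ranging over singleton sets.

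Suppose that the first $j-1$ variables have been given the values
$Y_{1},\ldots,Y_{j-1}$.
These sets cut the $k$ parts into at most $2^{j-1}k$ cells.
Let $Y$ and $Y'$ be possible values for the next variable that meet each cell in
the same number of elements.
Some permutation preserves every cell and takes $Y$ to $Y'$.
It is an automorphism of every $M_{w}$, and it fixes the sets
$Y_{1},\ldots,Y_{j-1}$.
Therefore, for every $w$, the rest of the formula has the same truth value at $Y$
as at $Y'$.
Hence we may replace the $j$th quantifier with an AND or OR gate over at most
$(|E|+1)^{2^{j-1}k}$ representative values, chosen independently of $w$.

Doing this for $j=1,\ldots,q$ produces a tree of gates with depth $q$ and at most
$(|E|+1)^{2^{q}k}$ leaves.
At a leaf, every set term has a value that does not depend on $w$.
So the truth of the quantifier-free formula depends on $w$ only through $\ell$
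ranks, and hence only through $2\ell$ coordinates.
It is therefore given by a disjunction of at most $4^{\ell}$ conjunctions of
inputs.
The resulting Boolean circuit has depth at most $q+2$ and size at most
$(q+1+4^{\ell})(|E|+1)^{2^{q}k}$.
Since $q$ and $\ell$ depend only on $\psi$, the result follows.
\end{proof}

Finally, we need a simple case of the existence of large cover-free families
(see \cite{EFF82}).

\begin{lemma}
\label{coverfree}
Let $s\geq 3$ be an integer, and let $J_{0}$ be a set with
$\lceil 16\log_{2}s\rceil$ elements.
There are $s$ subsets of $J_{0}$, none of which is contained in the union of two
others.
\end{lemma}

\begin{proof}
Choose $s$ subsets independently and uniformly at random.
A given one is contained in the union of two given others with probability
$(7/8)^{|J_{0}|}$.
This is less than $s^{-3}$, because $(8/7)^{16}>8$.
So with positive probability no such containment occurs.
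\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{main}}]
\setcounter{theorem}{1}
Let $n\geq 9$ be an integer.
We will construct a matroid $M_{w}$ for each $w\in\{0,1\}^{n}$.

Apply Lemma~\ref{coverfree} with $s=2n$.
The resulting subsets of $J_{0}$ are necessarily non-empty and pairwise
incomparable.
Let $J$ be obtained from $J_{0}$ by adding three new elements, $a$, $c$, and $d$,
and let $m=|J|$.
The \emph{stations} are the $2n$ chosen subsets of $J_{0}$, together with
$\{a\}$, $\{c\}$, and $\{d\}$.
No station is contained in the union of two others.
Label the $2n+2$ stations other than $\{a\}$ as $Z_{i,\sigma}$, where
$0\leq i\leq n$ and $\sigma\in\mathbb{Z}/2\mathbb{Z}$, in such a way that
\[
Z_{0,0}=\{c\}\quad\text{and}\quad Z_{n,1}=\{d\}.
\]
The \emph{links} of the word $w$ are $\{a\}\cup\{c\}$ and the sets
\[
Z_{i-1,\sigma}\cup Z_{i,\sigma+w_{i}}
\qquad (1\leq i\leq n,\ \sigma\in\mathbb{Z}/2\mathbb{Z}).
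\]
Each link is formed from two stations, and contains no other station.
The links arrange the stations into two tracks, which cross at step $i$ exactly
when $w_{i}=1$.
For $S\subseteq J$, define
\[
g_{w}(S)=
\begin{cases}
0&\text{if $S$ contains no station,}\\
1&\text{if $S$ contains a station and is contained in a link of $w$,}\\
2&\text{otherwise.}
\end{cases}
\]
Let $\cR$ be the family of all non-empty subsets of $J$ other than $\{a,c\}$ and
$\{c,d\}$.
Every station belongs to $\cR$.
Let $\nu(S)$ be the number of members of $\cR$ that are contained in $S$.

\begin{claim}
\label{basic}
The functions $g_{w}$ have the following properties.
\begin{enumerate}
\item[(i)] If $S'\subseteq S$, then $g_{w}(S')\leq g_{w}(S)$.
\item[(ii)] If $S$ is a station or a link of $w$, then $g_{w}(S)=1$.
Moreover, $g_{w}(\{c,d\})=2$.
\item[(iii)] For each $S$, the function $w\mapsto g_{w}(S)$ is local.
\item[(iv)] If $g_{w}(S)=2$, then $S$ contains two distinct members of $\cR$,
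each of which contains a station.
\end{enumerate}
\end{claim}

\begin{proof}
Statement (i) is immediate.
Every station lies in a link, and no link is formed from $\{c\}$ and $\{d\}$,
so (ii) holds.
For (iii), we can assume that $S$ contains a station, $Z$.
Any link that contains $S$ is formed from $Z$ and one other station.
If $Z=Z_{i,\sigma}$, then these links are determined by whichever of $w_{i}$ and
$w_{i+1}$ exist, and if $Z=\{a\}$, then they do not depend on $w$.
For (iv), we take $\{c\}$ and $\{d\}$ when $S=\{c,d\}$.
Otherwise (ii) shows that $S$ is in $\cR$ and is not a station, so we take $S$
and any station that it contains.
\end{proof}

Let $E_{j}$, for $j\in J$, be disjoint sets of size $2^{m}$, and write $E_{S}$ for
$\bigcup_{j\in S}E_{j}$.
Let $B$ be a set of two further elements, and let $E=E_{J}\cup B$.
For $X\subseteq E$ and $S\subseteq J$, put
\begin{align*}
h_{X}(S)&=|(X-B)\cup E_{S}|-\nu(S),\\
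f_{w}(X,S)&=h_{X}(S)+\min\{2,\ g_{w}(S)+|X\cap B|\},
\end{align*}
and define
\[
r_{w}(X)=\min\{f_{w}(X,S)\colon S\subseteq J\}.
\]
Geometrically, $B$ will span a line, and the span of $E_{S}$ will appear to meet
that line in a flat of rank $g_{w}(S)$.
The rank function records when this flat is a point, but not which point it is.

\begin{claim}
\label{local}
For each $X\subseteq E$, the function $w\mapsto r_{w}(X)$ is local.
\end{claim}

\begin{proof}
The function $S\mapsto|(X-B)\cup E_{S}|$ is modular, and $\nu$ is supermodular.
Hence $h_{X}$ is submodular, and the sets that minimise it are closed under
intersection.
Let $S_{0}$ be the smallest of these sets.
It does not depend on $w$.

Assume that $S$ contains a station.
If $S$ minimises $h_{X}$, then $S_{0}\subseteq S$, and
$f_{w}(X,S)\geq f_{w}(X,S_{0})$ by \ref{basic}(i).
If not, then
\[
f_{w}(X,S)\geq h_{X}(S)+1\geq h_{X}(S_{0})+2\geq f_{w}(X,S_{0}).
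\]
Thus, in the definition of $r_{w}(X)$, we need only consider $S_{0}$ and the sets
that contain no station.
For the latter sets, $f_{w}(X,S)$ does not depend on $w$.
So $r_{w}(X)$ is determined by $g_{w}(S_{0})$, and we can apply \ref{basic}(iii).
\end{proof}

From now on we write $\sigma_{i}$ for $w_{1}+\cdots+w_{i}$ modulo $2$, so that
$\sigma_{0}=0$.

\begin{claim}
\label{even}
If $w$ is even, then $r_{w}$ is the rank function of a gammoid.
\end{claim}

\begin{proof}
Give the station $Z_{i,\sigma}$ the colour $\sigma+\sigma_{i}$, and give $\{a\}$
the colour $0$.
The two stations in any link have the same colour.
Note that $\{c\}$ has colour $0$, and that $\{d\}$ has colour $1$ because $w$ is
even.

Let $p_{0}$ and $p_{1}$ be two new vertices.
For $S\subseteq J$ we define a subset $P(S)$ of $\{p_{0},p_{1}\}$ with
$|P(S)|=g_{w}(S)$.
There is a choice only when $g_{w}(S)=1$.
In this case all the stations in $S$ have the same colour, $\tau$, and we let
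$P(S)=\{p_{\tau}\}$.
By \ref{basic}(i), $S'\subseteq S$ implies $P(S')\subseteq P(S)$.
Furthermore,
\begin{equation}
\label{generated}
P(S)=\bigcup\{P(S')\colon S'\in\cR,\ S'\subseteq S\}.
\end{equation}
This is clear if $S$ is empty or belongs to $\cR$.
It holds for the two remaining sets because
$P(\{a,c\})=P(\{c\})=\{p_{0}\}$ and $P(\{d\})=\{p_{1}\}$.

We construct a directed graph, $G$, on the vertex set $E\cup\{p_{0},p_{1}\}$.
Since $|\cR|<2^{m}$, we can choose distinct vertices $e_{S}\in E_{S}$, one for each
$S\in\cR$.
Draw an arc from $e_{S}$ to every other vertex in $E_{S}\cup P(S)$.
Draw arcs from both vertices in $B$ to $p_{0}$ and to $p_{1}$.
Let $T$ consist of all vertices other than those in $B$ and the vertices $e_{S}$.
Then $e_{S}$ is interior to a set $Y$ exactly when $E_{S}\cup P(S)\subseteq Y$,
and $b\in B$ is interior to $Y$ exactly when $\{b,p_{0},p_{1}\}\subseteq Y$.
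No other vertex is ever interior.
Let $r$ be the rank function of $L(G,E,T)$, and let $X$ be a subset of $E$.

For any $S\subseteq J$, the $\nu(S)$ vertices $e_{S'}$ with $S'\subseteq S$ are
interior to every set that contains $E_{S}\cup P(S)$.
Therefore
\begin{align*}
\delta(X\cup E_{S}\cup P(S))&\leq h_{X}(S)+g_{w}(S)+|X\cap B|,\\
\delta(X\cup E_{S}\cup\{p_{0},p_{1}\})&\leq h_{X}(S)+2.
\end{align*}
Now Lemma~\ref{menger} implies that $r(X)\leq r_{w}(X)$.

For the reverse inequality, choose $Y\supseteq X$ so that $\delta(Y)=r(X)$ and,
subject to this, so that $Y$ is maximal.
Let $S=\{j\in J\colon E_{j}\subseteq Y\}$.
Suppose that $P(S)\nsubseteq Y$.
When we add $P(S)$ to $Y$, interior vertices remain interior, and $e_{S'}$ becomes
interior whenever $S'\in\cR$ satisfies $S'\subseteq S$ and $P(S')\nsubseteq Y$.
By \eqref{generated} there is at least one such set $S'$.
If $|P(S)-Y|=2$, then $g_{w}(S)=2$ and $Y$ contains neither $p_{0}$ nor $p_{1}$,
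so \ref{basic}(iv) provides at least two such sets.
In either case $\delta(Y\cup P(S))\leq\delta(Y)$, contradicting our choice of $Y$.

Hence $P(S)\subseteq Y$, and exactly $\nu(S)$ of the vertices $e_{S'}$ are interior
to $Y$.
Note that $Y\cap E_{J}$ contains $(X-B)\cup E_{S}$.
If $Y$ contains both $p_{0}$ and $p_{1}$, then $\delta(Y)\geq h_{X}(S)+2$.
Otherwise no vertex of $B$ is interior to $Y$, and
$\delta(Y)\geq h_{X}(S)+g_{w}(S)+|X\cap B|$.
Thus $r(X)\geq f_{w}(X,S)\geq r_{w}(X)$.
\end{proof}

\begin{claim}
\label{matroid}
For every $w$, the function $r_{w}$ is the rank function of a matroid.
\end{claim}

\begin{proof}
By \ref{even} we can assume that $w$ is odd.
Any one instance of a rank axiom involves at most four subsets of $E$.
By \ref{local}, the values of $r_{w}$ on these subsets are determined by at most
eight coordinates.
As $n\geq 9$, we can change some other coordinate, and obtain an even word that
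gives the same values.
So the instance holds, by \ref{even}.
\end{proof}

Let $M_{w}$ be the matroid on $E$ with rank function $r_{w}$.

\begin{claim}
\label{ranks}
For every $w$ and every $S\subseteq J$,
\begin{align*}
r_{w}(E_{S})&=2^{m}|S|-\nu(S)+g_{w}(S),\\
r_{w}(E_{S}\cup B)&=2^{m}|S|-\nu(S)+2.
\end{align*}
\end{claim}

\begin{proof}
Let $X$ be $E_{S}$ or $E_{S}\cup B$.
The stated value is $f_{w}(X,S)$, so we must show that
$f_{w}(X,S')\geq f_{w}(X,S)$ for all $S'\subseteq J$.
If $S'\nsubseteq S$, then, as $\nu(S')\leq 2^{m}-3$, we have
\[
f_{w}(X,S')\geq 2^{m}|S|+3>f_{w}(X,S).
\]
Now let $S'$ be a proper subset of $S$.
It is enough to show that
\[
\nu(S)-\nu(S')\geq g_{w}(S)-g_{w}(S').
\]
The left side is at least one, since $\cR$ contains all singletons.
If the right side is two, then $g_{w}(S)=2$ and $S'$ contains no station.
In this case the left side is at least two, by \ref{basic}(iv).
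\end{proof}

\begin{claim}
\label{odd}
If $w$ is odd, then $M_{w}$ is neither almost entropic nor representable over a
division ring.
\end{claim}

\begin{proof}
Let $A=E_{a}$, $C=E_{c}$, and $D=E_{d}$.
For $0\leq i\leq n$, let $S_{i}$ be the station $Z_{i,\sigma_{i}}$, and let
$X_{i}=E_{S_{i}}$.
Then $X_{0}=C$, and $X_{n}=D$ because $w$ is odd.
By \ref{ranks}, any subsets $S$ and $S'$ of $J$ satisfy
\[
I(E_{S};B\mid E_{S'})=g_{w}(S\cup S')-g_{w}(S').
\]
This is zero when $S$ and $S'$ are stations that form a link, by \ref{basic}(ii).
Since $\{a\}\cup\{c\}$ and the sets $S_{i-1}\cup S_{i}$ are links, we see that
$I(A;B\mid C)=0$, and that $I(X_{i-1};B\mid X_{i})=0$ for each $i$.

Recall that $\nu$ takes the value one on singletons, and the value two on
$\{a,c\}$ and $\{c,d\}$.
Therefore \ref{ranks} and \ref{basic}(ii) give
\begin{align*}
I(A;C)&=2^{m}+2^{m}-(2^{m+1}-1)=1,\\
I(C;D)&=2^{m}+2^{m}-2^{m+1}=0,\\
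I(A;C\mid B)&=(2^{m}+1)+(2^{m}+1)-2^{m+1}-2=0.
\end{align*}
All the hypotheses of Lemma~\ref{chain} hold, and it gives the claim.
\end{proof}

Now let $\psi$ be a sentence of \msolp\ that is satisfied by every gammoid, and
let $K$ be the integer provided by Lemma~\ref{circuit}.
The sets $E_{j}$ and $B$ partition $E$ into $m+1$ parts.
By definition, $r_{w}(X)$ depends on $X$ only through the sizes of its
intersections with these parts, so any permutation that preserves each part is an
automorphism of every $M_{w}$.
By \ref{local} and Lemma~\ref{circuit}, the words $w$ for which $M_{w}$ satisfies
$\psi$ are exactly those accepted by a Boolean circuit of depth at most $K$ and
size at most
\[
(m2^{m}+3)^{K(m+1)}.
\]
Since $m=\lceil 16\log_{2}(2n)\rceil+3$, this size is $2^{O(\log^{2}n)}$.
The circuit accepts every even word, by \ref{even}.
Proposition~\ref{parity} therefore implies that, for every sufficiently large $n$,
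it also accepts an odd word, $w$.
Then $M_{w}$ satisfies $\psi$, and \ref{odd} shows that $M_{w}$ is neither almost
entropic nor representable over a division ring.
As $|E|$ tends to infinity with $n$, we obtain infinitely many such matroids.
\end{proof}

\begin{thebibliography}{99}

\bibitem{EFF82}
P.~Erd\H{o}s, P.~Frankl, and Z.~F\"{u}redi.
Families of finite sets in which no set is covered by the union of two others.
\emph{J. Combin. Theory Ser. A} \textbf{33} (1982), 158--166.

\bibitem{FSS84}
M.~Furst, J.~B. Saxe, and M.~Sipser.
Parity, circuits, and the polynomial-time hierarchy.
\emph{Math. Systems Theory} \textbf{17} (1984), 13--27.

\bibitem{GGW14}
J.~Geelen, B.~Gerards, and G.~Whittle.
Solving Rota's conjecture.
\emph{Notices Amer. Math. Soc.} \textbf{61} (2014), 736--743.

\bibitem{Has86}
J.~H\aa stad.
Almost optimal lower bounds for small depth circuits.
In \emph{Proceedings of the 18th Annual ACM Symposium on Theory of Computing}
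(1986), 6--20.

\bibitem{Ing71}
A.~W. Ingleton.
Representation of matroids.
In \emph{Combinatorial Mathematics and its Applications (Oxford, 1969)},
Academic Press (1971), 149--167.

\bibitem{Kin11}
R.~Kinser.
New inequalities for subspace arrangements.
\emph{J. Combin. Theory Ser. A} \textbf{118} (2011), 152--161.

\bibitem{LRC26}
\emph{Linear rank cones are not polyhedral}.
Preprint (2026), arXiv:2612.07556.

\bibitem{Mat24}
F.~Mat\'{u}\v{s}.
Algebraic matroids are almost entropic.
\emph{Proc. Amer. Math. Soc.} \textbf{152} (2024), 1--6.

\bibitem{May16}
D.~Mayhew.
The antichain of excluded minors for the class of gammoids is maximal.
arXiv:1601.04220 (2016).

\bibitem{MNW09}
D.~Mayhew, M.~Newman, and G.~Whittle.
On excluded minors for real-representability.
\emph{J. Combin. Theory Ser. B} \textbf{99} (2009), 685--689.

\bibitem{MNW14}
D.~Mayhew, M.~Newman, and G.~Whittle.
Is the missing axiom of matroid theory lost forever?
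\emph{Q. J. Math.} \textbf{65} (2014), 1397--1415. arXiv:1204.3365.

\bibitem{MNW18}
D.~Mayhew, M.~Newman, and G.~Whittle.
Yes, the `missing axiom' of matroid theory is lost forever.
\emph{Trans. Amer. Math. Soc.} \textbf{370} (2018), 5907--5929. arXiv:1412.8399.

\bibitem{Oxl11}
J.~Oxley.
\emph{Matroid Theory}, second edition.
Oxford University Press (2011).

\bibitem{PW70}
M.~J. Piff and D.~J.~A. Welsh.
On the vector representation of matroids.
\emph{J. London Math. Soc. (2)} \textbf{2} (1970), 284--288.

\bibitem{Vam78}
P.~V\'{a}mos.
The missing axiom of matroid theory is lost forever.
\emph{J. London Math. Soc. (2)} \textbf{18} (1978), 403--408.

\bibitem{Whi35}
H.~Whitney.
On the abstract properties of linear dependence.
\emph{Amer. J. Math.} \textbf{57} (1935), 509--533.

\bibitem{Yao85}
A.~C.-C. Yao.
Separating the polynomial-time hierarchy by oracles.
In \emph{Proceedings of the 26th Annual Symposium on Foundations of Computer
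Science} (1985), 1--10.

\bibitem{ZY98}
Z.~Zhang and R.~W. Yeung.
On characterization of entropy function via information inequalities.
\emph{IEEE Trans. Inform. Theory} \textbf{44} (1998), 1440--1452.

\end{thebibliography}

\end{document}
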